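\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cro}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[Large solutions of KdV equations with variable coefficients]{Global existence of large solutions for some Korteweg--de Vries type equations with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider KdV-type equations with time- and space-dependent coefficients, such as the KdV equation over an uneven bottom. In general they have no conservation law, and the known a priori bounds hold on a time interval that shrinks as the data grow. We prove that all solutions are global, whatever their size, when two ratio functions built from the coefficients decay and have negative parts that are small in $L^1$. This allows non monotone bottoms and anti-diffusion. We obtain global well-posedness in $H^s(\R)$ for $s>1/2$, and global bounds and weak solutions down to $H^{-1}(\R)$. The proof combines a coercivity property of the energy flux of KdV with a moment of the eigenvalues of the Lax operator. Examples of finite time blow-up show that neither the decay assumption nor the non vanishing of the nonlinear coefficient can be dropped.
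\end{abstract}

\maketitle

\section{Introduction and Main Results}
\subsection{Presentation of the problem}

This paper is about the lifespan of the real-valued solutions to
\begin{equation}\label{KdV1}
u_t+\alpha u_{3x}+\beta u_{2x}+\gamma u_x+\delta u=\epsilon uu_x+\nu u^2,\qquad u|_{t=0}=u_0,
\end{equation}
on $[0,T]\times\R$. The coefficients are smooth bounded functions of $(t,x)$, and $\alpha\ge\alpha_0>0$. The main example is the model for long waves in a channel of variable depth $c(x)^2$,
\begin{equation}\label{top}
u_t+cu_x+\tfrac32c_xu+\tfrac32uu_x+\tfrac16c^5u_{3x}=0 ,
\end{equation}
see \cite{Is}. We have set the two small parameters of this model to one, since their values play no role below.

The local theory starts with Craig, Kappeler and Strauss \cite{CKS}, who treated smooth data when $\beta\le0$. Akhunov \cite{Ak} and Ambrose and Wright \cite{AW} showed how dispersion compensates anti-diffusion when a primitive of $\beta/\alpha$ is bounded. Local well-posedness in $H^s(\R)$ was proved for $s>3/2$ by Israwi and Talhouk \cite{IT}, and for $s>1/2$ by Molinet, Talhouk and Zaiter \cite{MTZ}. For small localized perturbations of KdV, Ifrim and Laurens \cite{IL} obtained an a priori bound in $H^{-1}$ on a time interval of length about $(1+\|u_0\|_{H^{-1}})^{-4}$. The space $H^{-1}$ is the endpoint of the well-posedness theory of KdV itself \cite{KV,Mo}.

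Much less is known about global existence. Assume that $\epsilon$ does not vanish and introduce the ratio functions
\begin{equation}\label{ratios}
r_1=3\frac{\epsilon_x}{\epsilon}-\frac\beta\alpha,\qquad r_2=2\frac{\alpha_x}{\alpha}-6\frac{\epsilon_x}\epsilon+6\frac\nu\epsilon .
\end{equation}
When $\nu=0$, an integration by parts gives
\begin{equation}\label{L2}
\frac12\frac d{dt}\int\frac{u^2}{|\epsilon|}=-\int\frac{\alpha}{|\epsilon|}\Bigl(r_1+\frac34r_2\Bigr)u_x^2+O(\|u\|_{L^2}^2).
\end{equation}
For \eqref{top} we have $r_1=0$ and $r_2=10c_x/c$, so \eqref{L2} is useful only if the depth is nondecreasing. Global well-posedness for such monotone bottoms is announced in \cite{MTZ}. All the large data results that we know, see for instance \cite{DS,Mu}, rest on a quantity of this type. Without the sign, Kato's weights \cite{Ka} lead to $\dot M\le C(M+M^{5/3})$ for a quantity $M$ comparable to $\|u\|^2_{L^2}$, however small the bottom variations are. To our knowledge, it was not known whether large smooth solutions of \eqref{top} are global over a single small bump.

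We prove that they are. A change of unknown as in \cite{MTZ} first reduces \eqref{KdV1} to
\begin{equation}\label{KdV2}
q_t+q_{3x}=6qq_x+a_1q_{2x}+a_2q^2+a_3q_x+a_4q,\qquad q|_{t=0}=q_0 .
\end{equation}
We then build a Lyapunov functional for \eqref{KdV2} out of a weighted energy and of the eigenvalues of the Lax operator $-\partial_x^2+q$.

Let us explain the mechanism. For KdV, the energy density $\mathfrak e=\frac12q_x^2+q^3$ satisfies
$$
\mathfrak e_t+\mathfrak e_{3x}=\tfrac32\,\partial_x\bigl(q_{2x}^2+8qq_x^2+3q^4\bigr).
$$
Radiation has positive energy and travels to the left. Solitons have negative energy and travel to the right. Both thus carry energy in the same direction, and indeed the flux above is coercive up to an exact derivative, with no smallness assumption on $q$ (Lemma \ref{flux}). Weighted energies are therefore monotone for arbitrary solutions, and not only near solitons as in the work of Martel and Merle \cite{MM}. The total flux is then bounded by the initial energy and by the negative energy available. The latter is measured by $\sum|\lambda_j|^{5/2}$, where the $\lambda_j$ are the negative eigenvalues of the Lax operator (Lemma \ref{reverse}). This sum is conserved by KdV. We show that, up to lower order terms, only the negative parts of $a_1$ and $a_2$ can increase it, and that they do so at a rate bounded by the flux. If these negative parts are small in $L^1$, the loop closes and the resulting estimate is linear.

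To reach $H^{-1}$, we run this argument on a variable that is two derivatives smoother than $q$. It is the logarithm of the diagonal Green's function, which was brought into the low regularity theory of KdV by Killip and Vi\c san \cite{KV}; see also \cite{BK,IL,KKL}.

\subsection{Main results}
We write $a^\pm=\max(\pm a,0)$ and $\cro x=(1+x^2)^{1/2}$. We denote by $C_b^\infty$ the space of smooth functions on $[0,T]\times\R$ that are bounded together with all their derivatives. The time $T>0$ is arbitrary. We make no attempt to lower the smoothness of the coefficients.

\begin{definition}
A smooth solution to \eqref{KdV1} or \eqref{KdV2} is a solution that is continuous in time with values in $H^\infty(\R)$. A weak solution is an element of $L^2_{loc}([0,T]\times\R)$ that is weakly continuous in time with values in $H^{-1}(\R)$, takes the initial value, and satisfies the equation in the sense of distributions, with $uu_x=\frac12(u^2)_x$.
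\end{definition}

\begin{hypothesis}\label{hyp1}
The functions $a_1,\dots,a_4$ belong to $C_b^\infty$. For some $\sigma>1$, the functions $a_1$, $a_2$ and all their derivatives are $O(\cro x^{-\sigma})$.
\end{hypothesis}

\begin{theorem}\label{th1}
There exists an absolute constant $C_*>0$ with the following property. Assume Hypothesis \ref{hyp1}, set $B_\pm=\sup_t\int_\R(a_1^\pm+a_2^\pm)\,dx$, and assume that
\begin{equation}\label{cond}
B_-\le e^{-C_*(1+B_+)} .
\end{equation}
\begin{itemize}
\item[1.] Let $s>1/2$. For every $q_0\in H^s(\R)$, \eqref{KdV2} has a solution in $C([0,T];H^s)$. It is unique in $L^\infty(0,T;H^s)$, and the solution-map is continuous from $H^s(\R)$ into $C([0,T];H^s)$.
\item[2.] There is a constant $C$, independent of the data, such that every smooth solution satisfies
\begin{equation}\label{boundH1}
\sup_{t\in[0,T]}\bigl(\|q(t)\|_{H^1}^2+\|q(t)\|_{L^3}^3\bigr)\le C\bigl(\|q_0\|_{H^1}^2+\|q_0\|_{L^3}^3\bigr).
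\end{equation}
Moreover, if $-1\le s\le1$ and $\|q_0\|_{H^{-1}}\le R$, then
\begin{equation}\label{boundHs}
\sup_{t\in[0,T]}\|q(t)\|_{H^s}+\sup_{l\in\R}\|q\|_{L^2([0,T]\times[l,l+1])}\le C(R,s)\|q_0\|_{H^s}.
\end{equation}
\item[3.] Let $-1\le s\le1/2$. For every $q_0\in H^s(\R)$, \eqref{KdV2} has a weak solution on $[0,T]$ that satisfies \eqref{boundHs}.
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{cond} does not involve the data, the time $T$, the derivatives of $a_1,a_2$, or the coefficients $a_3,a_4$. The last two need not decay. The condition holds as soon as $\sup_t\int(|a_1|+|a_2|)\,dx$ is below an absolute constant. In particular, the $H^{-1}$ bound of \cite{IL} extends to all times when the coefficients satisfy Hypothesis \ref{hyp1}.
\end{remark}

We now return to \eqref{KdV1}.

\begin{hypothesis}\label{hyp2}
The coefficients of \eqref{KdV1} belong to $C_b^\infty$, and $\alpha\ge\alpha_0$, $|\epsilon|\ge\alpha_0$ for some $\alpha_0>0$. For some $\sigma>1$, the functions $\alpha_t,\alpha_x,\epsilon_x,\beta,\nu$ and all their derivatives are $O(\cro x^{-\sigma})$.
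\end{hypothesis}

\begin{theorem}\label{th2}
Assume Hypothesis \ref{hyp2}, and assume that \eqref{cond} holds with $B_\pm=\sup_t\int_\R(r_1^\pm+r_2^\pm)\,dx$, where $r_1,r_2$ are given by \eqref{ratios}. Then all the conclusions of Theorem \ref{th1} hold for \eqref{KdV1}.
\end{theorem}

\begin{remark}
For \eqref{top}, $B_+$ and $B_-$ are ten times the total increase and the total decrease of $\log c$. The theorem thus covers every bottom of small total variation, whatever its shape and its horizontal scale. It also covers nondecreasing depths with an arbitrary ratio between the two ends, and their small non monotone perturbations.
\end{remark}

The next statement shows that two of our assumptions cannot be removed.

\begin{proposition}\label{blow}
1. Let $a_1=a_3=a_4=0$ and $a_2=\pm10(\rho^2+x^2)^{-1/2}$ with $\rho>0$. For every $T>0$, some smooth solution to \eqref{KdV2} blows up before time $T$.

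2. For every integer $k$ there exists $\epsilon\in C_b^k([0,1]\times\R)$, equal to a nonzero constant for $|x|\ge3$, such that $u_t+u_{3x}=\epsilon uu_x$ has a solution in $C([0,1[;H^\infty)$ whose $H^{-1}$ norm tends to infinity as $t\to1$.
\end{proposition}

\begin{remark}
In point 1, $a_2$ satisfies Hypothesis \ref{hyp1} with $\sigma=1$, and it tends to $0$ in every $W^{k,p}$ with $p>1$ as $\rho\to\infty$. So the $L^1$ norms in \eqref{cond} cannot be replaced by $L^p$ norms. Point 2 shows that the local solutions of \cite[Theorem 1.2]{MTZ} are not global in general. We do not know whether blow-up can occur under Hypothesis \ref{hyp1} when \eqref{cond} fails. We do not address uniqueness for $s\le1/2$.
\end{remark}

Section \ref{sect2} contains the notations, the auxiliary variable and two inequalities whose proofs are given in the Appendix. In Section \ref{sect3} we deduce Theorem \ref{th2} from Theorem \ref{th1}. The a priori estimate is established in Section \ref{sect4}. Theorem \ref{th1} and Proposition \ref{blow} are proved in Section \ref{sect5}.

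\section{Notations, function spaces and technical lemmas}\label{sect2}
\subsection{Notations}
From now on a prime denotes $\partial_x$, a dot denotes $d/dt$, and $\|\cdot\|_p$ is the norm of $L^p(\R)$.

It is essential to distinguish two kinds of constants. The constants implied by $\lesssim$, $\gtrsim$, $\sim$ and $O(\cdot)$ are \emph{absolute}, as are $c_0,C_0,C_1,\eta_1,\eta_2$. The letter $C$ denotes constants that may depend on the coefficients and on $T$, but not on the solution or on the parameter $\kappa\ge1$ used below. We say that $\kappa$ is large if it exceeds such a constant.

A \emph{weight} is a smooth, positive and bounded function $\Xi(x)$ with $|\Xi'|\le C\Xi$. Set $\Gamma(x)=\kappa e^{-\kappa|x|}$. If $\Xi$ is a product of real powers of weights and $\kappa$ is large, then $\Xi(x)\le\Xi(y)e^{\kappa|x-y|/2}$. Young's inequality then gives
\begin{equation}\label{conv}
\|\Xi\,(\Gamma*f)\|_p\lesssim\|\Xi f\|_p,\qquad \|\Xi\,(\Gamma*f)\|_2\lesssim\kappa^{1/2}\|\Xi f\|_1 .
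\end{equation}

\subsection{Function spaces and the auxiliary variable}
We set
$$
\|f\|_{H^s_\kappa}=\|(4\kappa^2-\partial_x^2)^{s/2}f\|_2,\qquad \cI_\kappa=4\kappa^2(4\kappa^2-\partial_x^2)^{-1}.
$$
Recall that $\|f\|_\infty\lesssim\kappa^{-1/2}\|f\|_{H^1_\kappa}$ and $\|f\|_{H^{-1}_\kappa}\lesssim\kappa^{-1/2}\|f\|_1$. We parametrize $q$ by a function $w$ through
\begin{equation}\label{defQ}
q=\cQ(w):=-w''+w'^2+\kappa^2(e^{4w}-1),\qquad v:=4\kappa^2w .
\end{equation}
In the notation of \cite{KV}, $e^{-2w}/2\kappa$ is the diagonal Green's function of $-\partial_x^2+q+\kappa^2$; we will not use this fact. The differential of $\cQ$ at $w$ is
$$
\cL=-\partial_x^2+2w'\partial_x+4\kappa^2e^{4w}=e^{4w}\bigl(4\kappa^2-(e^{-2w}\partial_x)^2\bigr).
$$
It is invertible for every $w\in H^\infty$, with
\begin{equation}\label{kernel}
\cL^{-1}f(x)=\frac1{4\kappa}\int_\R\exp\Bigl(-2\kappa\Bigl|\int_y^xe^{2w}\Bigr|\Bigr)e^{-2w(y)}f(y)\,dy .
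\end{equation}
We will work under the condition
\begin{equation}\label{small}
\mathfrak s(w):=\|w\|_\infty+\kappa^{-1/2}\|w'\|_2\le\eta_1,
\end{equation}
where $\eta_1$ is a sufficiently small absolute constant.

\begin{lemma}\label{lift}
1. There is $\eta_2>0$ such that, if $q\in H^\infty$ and $\|q\|_{H^{-1}_\kappa}\le\eta_2\kappa^{1/2}$, then $q=\cQ(w)$ for some $w\in H^\infty$ with $\|w\|_{H^1_\kappa}\le2\|q\|_{H^{-1}_\kappa}$.

2. Let $q\in C^1([0,\tau];H^\infty)$ with $q(0)=\cQ(w_0)$, $w_0\in H^\infty$. Then $q(t)=\cQ(w(t))$ for a $C^1$ curve in $H^\infty$ starting at $w_0$, which can be continued as long as $\|w\|_{H^1}$ stays bounded.

3. Under \eqref{small},
\begin{gather}
\kappa^2|\cL^{-1}f|+\kappa|(\cL^{-1}f)'|\lesssim\Gamma*|f|,\qquad\|\cL^{-1}f\|_{H^1_\kappa}\lesssim\|f\|_{H^{-1}_\kappa},\label{Linv}\\
\|v-\cI_\kappa q\|_{H^1}\lesssim\mathfrak s(w)\|v\|_{H^1}.\label{vIq}
\end{gather}
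\end{lemma}
\begin{proof}
The equation $q=\cQ(w)$ can be written as
\begin{equation}\label{fixed}
v=\cI_\kappa\bigl(q-w'^2-\kappa^2(e^{4w}-1-4w)\bigr).
\end{equation}
For $\|w\|_\infty\le1$ the nonlinear terms are $O(\|w\|_{H^1_\kappa}^2)$ in $L^1$, with the corresponding Lipschitz bound. A contraction in $H^1_\kappa$ gives $w$. By \eqref{defQ}, $w''\in L^1+L^2$, so $w'\in L^\infty$. By induction, $\|w\|_{H^{k+2}}$ is bounded in terms of $\kappa$, $\|w\|_{H^1}$ and $\|q\|_{H^k}$. This proves point 1. Point 2 follows from the same bound, the implicit function theorem and $w_t=\cL^{-1}q_t$.

The first estimate in \eqref{Linv} follows from \eqref{kernel}. The second one holds because $|\int w'gg'|\lesssim\eta_1\|g\|_{H^1_\kappa}^2$, so that $\int g\,\cL g\gtrsim\|g\|_{H^1_\kappa}^2$. Finally, \eqref{vIq} follows from \eqref{fixed}, from $\|\cI_\kappa f\|_{H^1}\lesssim\kappa^{3/2}\|f\|_1$, and from $\|\kappa^2(e^{4w}-1-4w)\|_{H^1}\lesssim\|w\|_\infty\|v\|_{H^1}$.
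\end{proof}

\subsection{Technical lemmas}
The first lemma is the coercivity of the energy flux.

\begin{lemma}\label{flux}
There is a $C^1$ function $G(v,v')$, with $|G|\lesssim|v'|(v^2+|v'|^{4/3})$, such that every smooth real function $v$ satisfies, pointwise,
$$
v''^2+8vv'^2+3v^4+\partial_xG(v,v')\gtrsim v''^2+|v'|^{8/3}+v^4 .
$$
\end{lemma}

The trace formula of Zakharov and Faddeev \cite{ZF} gives $\int(\frac12V'^2+V^3)\ge-\frac{32}5\sum|\mu_j|^{5/2}$, where the $\mu_j$ are the negative eigenvalues of $-\partial_x^2+V$. The second lemma is a coercive and weighted version of this inequality. Its proof uses the Miura map on intervals adapted to the potential, in the spirit of Damanik and Remling \cite{DR}.

\begin{lemma}\label{reverse}
Let $K_0\ge1$ and let $\phi$ be a weight with $|\phi'|\le K_0\phi$. Let $V\in H^\infty(\R)$ be real, and let $\mu_j$ be the negative eigenvalues of $-\partial_x^2+V$. Then, with absolute constants $c_0,C_0>0$,
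$$
\int\phi\bigl(\tfrac12V'^2+V^3\bigr)\ge c_0\int\phi\bigl(V'^2+|V|^3\bigr)-C_0\|\phi\|_\infty\Bigl(\sum_j\bigl((|\mu_j|-K_0^2)^+\bigr)^{5/2}+K_0^2\|V\|_2^2\Bigr).
$$
\end{lemma}

We will also use the following local result. It is the case $b=0$ of \cite[Theorem 1.1]{MTZ}, applied to $\exp(-\frac13\int_0^xa_1)\,q$. Under Hypothesis \ref{hyp1}, this gauge factor and its inverse belong to $C_b^\infty$, and the gauge removes the second order term.

\begin{lemma}[\cite{MTZ}]\label{lwp}
Assume Hypothesis \ref{hyp1} and let $s\ge s_0>1/2$. Then \eqref{KdV2} is locally well-posed in $H^s(\R)$, with uniqueness in $L^\infty_tH^s$, and a solution can be continued as long as its $H^{s_0}$ norm stays bounded.
\end{lemma}

\section{Transformation of the problem and proof of Theorem \ref{th2}}\label{sect3}
\subsection{Link between the solutions of \eqref{KdV1} and \eqref{KdV2}}
We use the change of unknown of \cite[Proposition 3.1]{MTZ}. The gauge is chosen here to normalize the nonlinearity, and not the second order term.

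\begin{proposition}\label{link}
Assume Hypothesis \ref{hyp2}. Set $A(t,x)=\int_0^x\alpha^{-1/3}(t,y)\,dy$ and $H=\frac16\epsilon\alpha^{-1/3}$, and define $q$ by $q(t,A(t,x))=H(t,x)u(t,x)$. Then $u$ solves \eqref{KdV1} if and only if $q$ solves \eqref{KdV2}, with coefficients that satisfy Hypothesis \ref{hyp1} and
\begin{equation}\label{aj}
a_j(t,A(t,x))=(\alpha^{1/3}r_j)(t,x),\qquad j=1,2 .
\end{equation}
\end{proposition}
\begin{proof}
Insert $u=H^{-1}q(t,A)$ in \eqref{KdV1} and multiply by $H$. The coefficient of $q_{3x}$ is $\alpha A_x^3=1$, and that of $qq_x$ is $\epsilon A_x/H=6$. The chain rule also gives
$$
a_1=\alpha^{1/3}\Bigl(\frac{\alpha_x}\alpha+3\frac{H_x}H-\frac\beta\alpha\Bigr),\qquad a_2=\frac1H\Bigl(\nu-\epsilon\frac{H_x}H\Bigr).
$$
Since $H_x/H=\epsilon_x/\epsilon-\alpha_x/(3\alpha)$, this is \eqref{aj}. The coefficients $a_3,a_4$ are polynomials in $A_t$, $\alpha^{\pm1/3}$, $H^{\pm1}$, the coefficients of \eqref{KdV1} and their derivatives. The decay of $\alpha_t$ ensures that $A_t\in C_b^\infty$, and $|A(t,x)|$ is comparable to $|x|$. Hypothesis \ref{hyp1} follows.
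\end{proof}

\subsection{Proof of Theorem \ref{th2} assuming Theorem \ref{th1}}
Since $A_x=\alpha^{-1/3}$, \eqref{aj} shows that the numbers $B_\pm$ of the two theorems coincide. The map $u(t)\mapsto q(t)$ is an isomorphism of $L^3$ and of every $H^s$. It is strongly continuous in $t$ and has uniform bounds, and so does its inverse. As $A_t$ is bounded, it also preserves the second norm in \eqref{boundHs} up to a constant, as well as the notion of weak solution. Theorem \ref{th2} follows. \qed

\section{Estimates on the solutions to \eqref{KdV2}}\label{sect4}
In this section the assumptions of Theorem \ref{th1} are in force, $\kappa$ is large, and $q=\cQ(w)$ is a smooth solution to \eqref{KdV2} for which \eqref{small} holds. We set
$$
\cN=\|v\|_{H^1}^2+\|v\|_3^3,\qquad D=v''^2+|v'|^{8/3}+v^4+\kappa^{-4}v'^4 .
$$
Our goal is the following linear estimate.

\begin{proposition}\label{main}
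If \eqref{small} holds on $[0,\tau]\subset[0,T]$, then
$$
\sup_{t\in[0,\tau]}\cN(t)+\sup_{l\in\R}\int_0^\tau\!\!\int_l^{l+1}D\,dx\,dt\le C\,\cN(0).
$$
\end{proposition}

\subsection{Choice of the weights}
Let $\eta=e^{-C_*(1+B_+)}$, and let $\omega$ be the multiple of $\cro x^{-\sigma}$ with $\int\omega=\eta/2$. For $j=1,2$ we write $a_j=a_j^\sharp-a_j^\flat$, where
$$
a_j^\sharp=\tfrac12\Bigl(\sqrt{a_j^2+\omega^2}+a_j\Bigr)\le a_j^++\frac\omega2,\qquad a_j^\flat=\tfrac12\Bigl(\sqrt{a_j^2+\omega^2}-a_j\Bigr)\le a_j^-+\frac\omega2 .
$$
These functions lie between $\omega/C$ and $C\omega$, and each of their derivatives is bounded by $C\omega$. In particular $\zeta=(a_1^\sharp)^{1/2}\in C_b^\infty$.

By Hypothesis \ref{hyp1} there is $\tau_0>0$ such that $|a_j(t)-a_j(t_0)|\le\omega/2$ for $|t-t_0|\le\tau_0$. It is enough to prove Proposition \ref{main} on each interval $[t_0,t_0+\tau_0]$. We fix such an interval and $l\in\R$, and define
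$$
\Theta_\flat=a_1^\flat(t_0)+a_2^\flat(t_0)+\omega,\qquad\Theta=\Theta_\flat+a_1^\sharp(t_0)+a_2^\sharp(t_0)+\omega+\operatorname{sech}(x-l).
$$
These are weights. On the time interval under consideration, \eqref{cond} yields
$$
a_1^\flat+a_2^\flat\le\Theta_\flat,\quad|a_1|+|a_2|\le\Theta,\quad\int\Theta_\flat\le2\eta,\quad\int\Theta\le B_++7 .
$$
Finally, with an absolute constant $\Lambda$ to be chosen, we set
\begin{equation}\label{phi}
\phi(x)=\exp\int_{-\infty}^x\Bigl(\Lambda\Theta+\frac{\Theta_\flat}{2\eta}\Bigr),\qquad1\le\phi\le\bar\phi:=e^{\Lambda(B_++7)+1}.
\end{equation}
Then $|\phi''|+|\phi'''|\le C\phi'$. All the constants $C$ below are uniform in $t_0$ and $l$.

\subsection{The equation for $w$}
We have $\cL w'=q'$, and Leibniz' rule gives
\begin{equation}\label{leib}
\cL(af)=a\cL f-2a'f'-a''f+2w'a'f .
\end{equation}
It follows that
$$
\cL\bigl(q'+(2q-4\kappa^2)w'\bigr)=-q'''+q'\bigl(2q+4\cQ(w)\bigr)=-q'''+6qq' .
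$$
Since $q_t=\cL w_t$, we obtain after substituting \eqref{defQ}
\begin{equation}\label{eqw}
w_t+w'''=2w'^3+P(w)w'+h,\qquad P(w)=6\kappa^2(e^{4w}-1),
\end{equation}
where $h=\cL^{-1}F$ and $F=a_1q''+a_2q^2+a_3q'+a_4q$. The next lemma describes $h$. It will also be applied with other coefficients.

\begin{lemma}\label{forcing}
Let $F$ be as above, where the $a_j$ are any functions in $C_b^\infty$. Let $\Xi$ and $\chi$ be weights with $|a_1|+|a_2|\le\Xi$ and $|a_1'|\le C\Xi$, and set $X=\int\chi\,\Xi D$. Then
$$
\cL^{-1}F=bw'+a_4w+h_0+h_1+h_2,\qquad b=a_3-2a_1',
$$
where
\begin{gather}
\|h_0\|_{H^1_\kappa}\le C\kappa^{-2}\cN^{1/2},\label{h0}\\
\kappa^2\|\chi h_1\|_1+\kappa^{1/2}\|\chi h_1'\|_2\lesssim\kappa^{-4}X,\label{h1}\\
\|(\chi/\Xi)^{1/2}h_2\|_2\lesssim\kappa^{-2}(X+C\cN)^{1/2}.\label{h2}
\end{gather}
\end{lemma}
\begin{proof}
Differentiating $\cL w'=q'$ gives $\cL w''=q''-2w''^2-16\kappa^2e^{4w}w'^2$. We use \eqref{leib} and replace $w'''$ by $-q'+2w'w''+4\kappa^2e^{4w}w'$. This leads to
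$$
F=\cL(a_1w''+bw'+a_4w)+\cR+\cR_0,
$$
with
\begin{align*}
\cR&=a_1(2w''^2+16\kappa^2e^{4w}w'^2)+a_2q^2+2a_1'(w'w''+4\kappa^2e^{4w}w'),\\
\cR_0&=(a_1''+2b')w''+b''w'-2b'w'^2+a_4q-\cL(a_4w).
\end{align*}
The terms in $w''$ cancel in $a_4q-\cL(a_4w)$, and this expression is bounded pointwise by $C(|w|+|w'|+w'^2+\kappa^2w^2)$. Therefore
$$
\|\cR_0\|_{H^{-1}_\kappa}\le C\bigl(\|w\|_{H^1}+\kappa^{-1/2}\|w'\|_2^2+\kappa\|w^2\|_2\bigr)\le C\kappa^{-2}\cN^{1/2}.
$$
Here we used \eqref{small}, which gives in particular
\begin{equation}\label{w2}
\|w^2\|_2\le\|w\|_\infty^{1/2}\|w\|_3^{3/2}\lesssim\kappa^{-3}\cN^{1/2}.
\end{equation}
By \eqref{Linv}, $h_0=\cL^{-1}\cR_0$ satisfies \eqref{h0}.

Next we have $q^2\lesssim w''^2+w'^4+v^2$, $w''^2+w'^4\lesssim\kappa^{-4}D$ and $v^2+\kappa^2w'^2\lesssim D^{1/2}$. For large $\kappa$ we also have $|a_1'w'w''|\le\Xi(w''^2+\kappa^2w'^2)$. Hence $\cR=\cR_1+\cR_2$ with
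$$
|\cR_1|\lesssim\kappa^{-4}\Xi D,\qquad|\cR_2|\lesssim\Xi(D^{1/2}+C|v'|).
$$
We set $h_1=\cL^{-1}\cR_1$ and $h_2=a_1w''+\cL^{-1}\cR_2$. Then \eqref{h1} and \eqref{h2} follow from \eqref{Linv} and \eqref{conv}.
\end{proof}

\subsection{Estimates on the energy and on the mass}
Let $W(w)=\frac{\kappa^2}2e^{-2w}(e^{2w}-1)^3$ and define
\begin{align*}
\mathfrak e&=16\kappa^4\bigl(\tfrac12w'^2+W(w)\bigr)=\tfrac12v'^2+v^3(1+O(|w|)),& E&=\int\phi\,\mathfrak e,\\
\mathfrak m&=8\kappa^4(\cosh2w-1)\sim v^2,& M&=\int\mathfrak m .
\end{align*}

\begin{lemma}\label{energy}
Let $X=\int\phi\,\Theta D$. There are absolute constants $c_0,C_0>0$, independent of $\Lambda$, such that
\begin{align}
\dot E&\le-c_0\int\phi'D+C_0X+C\cN,\label{dE}\\
|\dot M|&\le C\bigl(\cN+\cN^{1/2}X^{1/2}+\kappa^{-2}X\bigr).\label{dM}
\end{align}
\end{lemma}
\begin{proof}
For any smooth function $S(w)$, \eqref{eqw} implies
\begin{align*}
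(\partial_t+\partial_x^3)S(w)&=\Bigl(\tfrac32S_{ww}w'^2+\int_0^wS_wP\Bigr)'+\bigl(2S_w-\tfrac12S_{www}\bigr)w'^3+S_wh,\\
(\partial_t+\partial_x^3)\tfrac12w'^2&=\bigl(\tfrac32w''^2+\tfrac32w'^4+\tfrac12Pw'^2\bigr)'+\tfrac12P_ww'^3+w'h' .
\end{align*}
The coefficient $2S_w-\frac12S_{www}$ vanishes for $S=e^{\pm2w}$. For $S=W$ it equals $-12\kappa^2e^{4w}=-\frac12P_w$. Consequently
\begin{gather}
\dot M=16\kappa^4\int\sinh(2w)\,h,\label{Mid}\\
\dot E=\int\phi'''\mathfrak e-\int\phi'J+16\kappa^4\int\phi\,(w'h'+W_wh),\label{Eid}
\end{gather}
where
$$
J=16\kappa^4\Bigl(\tfrac32w''^2+\tfrac32w'^4+\bigl(\tfrac12P+\tfrac32W_{ww}\bigr)w'^2+\int_0^wW_wP\Bigr).
$$
The leading terms of $P$ and $W$ are $24\kappa^2w$ and $4\kappa^2w^3$, and $|v|v'^2\le D$. Hence
$$
J=\tfrac32\Bigl(v''^2+8vv'^2+3v^4+\frac{v'^4}{16\kappa^4}\Bigr)+O(\eta_1D).
$$
We apply Lemma \ref{flux}. Since $|G|\lesssim|v'|D^{1/2}$ and $|\phi''|\le C\phi'$, the term $\int\phi''G$ is absorbed by the Cauchy--Schwarz inequality. For $\eta_1$ small we get $\int\phi'J\ge c_0\int\phi'D-C\cN$. The first term in \eqref{Eid} is bounded by $C\cN$.

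For the last term in \eqref{Eid} we use Lemma \ref{forcing} with $(\Xi,\chi)=(\Theta,\phi)$, together with $|W_w|\lesssim\kappa^2w^2$.

\noindent$\bullet$ \emph{Contribution of $bw'+a_4w$.} The term $bw'$ contributes
$$
16\kappa^4\int\bigl(\tfrac12(\phi b'-\phi'b)w'^2-(\phi b)'W\bigr)\le C\cN .
$$
The term $a_4w$ contributes at most $C\cN$ as well.

\noindent$\bullet$ \emph{Contribution of $h_0$.} By \eqref{h0} and \eqref{w2}, it is at most
$$
C\kappa^4\bigl(\|w'\|_2\|h_0'\|_2+\kappa^2\|w^2\|_2\|h_0\|_2\bigr)\le C\cN .
$$

\noindent$\bullet$ \emph{Contribution of $h_1$.} By \eqref{small} and \eqref{h1}, it is
$$
\lesssim\kappa^4\bigl(\|w'\|_2\|\phi h_1'\|_2+\kappa^2\|\phi h_1\|_1\bigr)\lesssim X .
$$

\noindent$\bullet$ \emph{Contribution of $h_2$.} We integrate by parts and use \eqref{h2} to bound it by
$$
\lesssim\kappa^2\int\phi\,(|v''|+v^2+C|v'|)\,|h_2|\lesssim X+C\cN .
$$

This proves \eqref{dE}. In \eqref{Mid}, the term $bw'$ contributes $-\int b'\mathfrak m$. The terms $a_4w$ and $h_0$ contribute at most $C\cN$. By \eqref{h1}, $h_1$ contributes at most $C\kappa^{-2}X$, and by \eqref{h2}, $h_2$ contributes at most $C\|v\|_2(X+\cN)^{1/2}$. This proves \eqref{dM}.
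\end{proof}

\subsection{Estimates on the eigenvalues of the Lax operator}
Fix $K_0\ge1$, with $K_0\le C$, such that $|\phi'|\le K_0\phi$ and $2|\Theta_\flat'|\le K_0\Theta_\flat$. The operator $L=-\partial_x^2+q$ has finitely many eigenvalues below $-K_0^2$, and they are simple. We denote them by $\lambda_j=-k_j^2$ with $k_j>K_0$, and by $\psi_j$ the real normalized eigenfunctions. We set
$$
\Sigma=\sum_j(k_j^2-K_0^2)^{5/2}.
$$
The potential $q$ is rough at the level of our estimates, so we conjugate $L$. If $\psi=e^{-w}f$, then \eqref{defQ} gives
\begin{equation}\label{form}
\int(\psi'^2+q\psi^2)=\int(e^{-2w}f'^2+Vf^2),\qquad V:=2\kappa^2\sinh2w .
\end{equation}
Note that $|V|\sim|v|$. The functions $f_j=e^w\psi_j$ are orthonormal in $L^2(e^{-2w}dx)$ and solve
\begin{equation}\label{string}
-(e^{-2w}f_j')'+Vf_j=-k_j^2e^{-2w}f_j .
\end{equation}
In particular $k_j\le\kappa$. We need bounds on the density $\varrho=\sum_jk_j^3f_j^2$. They are of Lieb--Thirring type \cite{LT}, and we adapt the argument of Eden and Foias \cite{EF}.

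\begin{lemma}\label{density}
We have
\begin{gather}
\int\Xi\varrho^2\lesssim\int\Xi v^4\qquad\text{for }\Xi\in\{1,\Theta_\flat\},\label{rho2}\\
\Sigma+\sum_jk_j^3\int\bigl(f_j'^2+(k_j^2+|V|)f_j^2\bigr)\lesssim\|v\|_3^3,\label{rho3}\\
\|\varrho\|_\infty\lesssim\kappa^4,\qquad f_j'^2\lesssim\kappa^2\,\Gamma*f_j^2 .\label{rhoinf}
\end{gather}
\end{lemma}
\begin{proof}
Multiply \eqref{string} by $\Xi f_j$ and integrate. Since $2|\Xi'|\le k_j\Xi$, we get
\begin{equation}\label{test}
\int\Xi(f_j'^2+k_j^2f_j^2)\le2\int\Xi|V|f_j^2 .
\end{equation}
For $K\in\{K_0,2K_0,4K_0,\dots\}$, set
$$
\Pi(x,y)=\sum_{k_j>K}f_j(x)f_j(y),\quad n_K(x)=\Pi(x,x),\quad S_K=\sum_{k_j>K}\int\Xi(f_j'^2+k_j^2f_j^2).
$$
By orthonormality $\|\Pi(x,\cdot)\|_2^2\sim n_K(x)$. Therefore
$$
\Xi(x)^{1/2}n_K(x)^2\le\int\bigl|\partial_y\bigl(\Xi(y)^{1/2}\Pi^2\bigr)\bigr|\,dy\lesssim n_K(x)^{1/2}\Bigl(\int\Xi(y)(\Pi_y^2+K_0^2\Pi^2)\,dy\Bigr)^{1/2}.
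$$
We square, divide by $n_K(x)$, integrate in $x$ and use orthonormality again. This gives $\int\Xi n_K^3\lesssim S_K$.

Now sum \eqref{test} over $k_j>K$. The region $|V|\le K^2/4$ contributes at most $S_K/2$ to the right-hand side. On the complement, H\"older's inequality gives the bound $2Y_K^{2/3}(\int\Xi n_K^3)^{1/3}$, where
$$
Y_K=\int_{|V|>K^2/4}\Xi|V|^{3/2}.
$$
Hence $S_K\lesssim Y_K$, and
\begin{equation}\label{nK}
\int\Xi\bigl(n_K^3+K^2n_K+|V|n_K\bigr)\lesssim Y_K .
\end{equation}
Summing geometric series, $\sum_KK^5Y_K\lesssim\int\Xi V^4$ and $\sum_KK^3Y_K\lesssim\int\Xi|V|^3$. Since $\varrho\lesssim\sum_KK^3n_K$, the second bound with $\Xi=1$, together with \eqref{test} and \eqref{nK}, gives \eqref{rho3}.

By \eqref{nK} and interpolation, $n_K$ has norm $\lesssim Y_K^{1/3}$ in $L^3(\Xi dx)$ and $\lesssim K^{-1}Y_K^{2/3}$ in $L^{3/2}(\Xi dx)$. Thus
$$
\int\Xi\varrho^2\lesssim\sum_{K\le N}\Bigl(\frac KN\Bigr)^{4/3}(K^5Y_K)^{1/3}(N^5Y_N)^{2/3}\lesssim\sum_KK^5Y_K,
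$$
which is \eqref{rho2}.

Take $K=K_0$. The form \eqref{form} is nonpositive at $\Pi(x,\cdot)$ and $|V|\lesssim\kappa^2$, so $\|\Pi_y(x,\cdot)\|_2^2\lesssim\kappa^2n_K(x)$. The inequality $\|g\|_\infty^2\le\|g\|_2\|g'\|_2$ then yields $n_K\lesssim\kappa$, whence $\varrho\lesssim\kappa^4$. Finally, \eqref{string} gives $|(e^{-2w}f_j')'|\lesssim\kappa^2|f_j|$. By the mean value theorem, $|f_j'(x)|\lesssim\kappa^2\int_{|y-x|<1/\kappa}|f_j|$. This completes the proof of \eqref{rhoinf}.
\end{proof}

\begin{lemma}\label{eigen}
Let $X_\flat=\int\Theta_\flat D$. With an absolute constant $C_0$,
\begin{equation}\label{dS}
\dot\Sigma\le C_0X_\flat+C\cN .
\end{equation}
\end{lemma}
\begin{proof}
The eigenvalues are $C^1$ in time, and the KdV part of \eqref{KdV2} does not move them \cite{La}. Hence $\Sigma$ is $C^1$ and
$$
\dot\Sigma=-\frac52\sum_jg_j\int F\psi_j^2,\qquad g_j=(k_j^2-K_0^2)^{3/2}\le k_j^3 .
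$$
We write $F=a_2^\sharp q^2+\zeta(\zeta q')'+F^\flat$, where
$$
F^\flat=-a_1^\flat q''-a_2^\flat q^2+(a_3-\zeta\zeta')q'+a_4q .
$$

\noindent$\bullet$ \emph{Contribution of $a_2^\sharp q^2$.} It is nonpositive.

\noindent$\bullet$ \emph{Contribution of $\zeta(\zeta q')'$.} We use a commutator sum rule, as in \cite{HS}. The operator $Z=\zeta\partial_x+\frac12\zeta'$ is skew-symmetric, and
$$
\zeta(\zeta q')'=[Z,[Z,L]]+[Z,[Z,\partial_x^2]].
$$
The last operator has order two, and its coefficients are in $C_b^\infty$. Moreover $\|\psi_j\|_{H^1}^2\lesssim\int(f_j'^2+f_j^2+w'^2f_j^2)$. By \eqref{rho3} and \eqref{rhoinf}, this operator contributes at most
$$
C\sum_jk_j^3\|\psi_j\|_{H^1}^2\le C\bigl(\|v\|_3^3+\kappa^4\|w'\|_2^2\bigr)\le C\cN .
$$
For the other one, set $Z_{ij}=(\psi_i,Z\psi_j)_{L^2}$. The rest of the spectrum of $L$ lies above $\lambda_j$, so
$$
\bigl(\psi_j,[Z,[Z,L]]\psi_j\bigr)_{L^2}=2\bigl(Z\psi_j,(L-\lambda_j)Z\psi_j\bigr)_{L^2}\ge2\sum_i(\lambda_i-\lambda_j)Z_{ij}^2 .
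$$
Multiply by $g_j$, sum, and symmetrize. The right-hand side becomes $\sum_{i,j}(g_j-g_i)(\lambda_i-\lambda_j)Z_{ij}^2$, which is nonnegative. The contribution of $[Z,[Z,L]]$ to $\dot\Sigma$ is therefore nonpositive.

\noindent$\bullet$ \emph{Contribution of $F^\flat$.} Let $h^\flat=\cL^{-1}F^\flat$. Then $\int F^\flat\psi_j^2$ is the derivative of $\lambda_j$ with respect to $w$ in the direction $h^\flat$. By \eqref{form}, it equals $\int h^\flat\Psi_j$, where
$$
\Psi_j=-2e^{-2w}f_j'^2+\bigl(4\kappa^2\cosh2w-2k_j^2e^{-2w}\bigr)f_j^2 .
$$
We decompose $h^\flat$ by Lemma \ref{forcing}, with $(\Xi,\chi)=(\Theta_\flat,1)$. From \eqref{string},
$$
w'\Psi_j=-\bigl(e^{-2w}f_j'^2-(V+k_j^2e^{-2w})f_j^2\bigr)',\qquad|w\Psi_j|\lesssim f_j'^2+|V|f_j^2 .
$$
After an integration by parts in the first term, \eqref{rho3} shows that $bw'+a_4w$ contributes at most $C\cN$.

For the remaining terms, \eqref{rhoinf} gives $\sum_jg_j|\Psi_j|\lesssim\kappa^2\tilde\varrho$, with $\tilde\varrho=\varrho+\Gamma*\varrho$. By \eqref{conv} and Lemma \ref{density},
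$$
\|\tilde\varrho\|_2^2\lesssim\|v\|_4^4\lesssim\kappa^2\cN,\qquad\|\tilde\varrho\|_\infty\lesssim\kappa^4,\qquad\|\Theta_\flat^{1/2}\tilde\varrho\|_2^2\lesssim X_\flat .
$$
We pair these three bounds with \eqref{h0}, \eqref{h1} and \eqref{h2} respectively, and obtain
$$
\kappa^2\int|h_0|\tilde\varrho\le C\cN,\qquad\kappa^2\int|h_1|\tilde\varrho\lesssim X_\flat,\qquad\kappa^2\int|h_2|\tilde\varrho\lesssim X_\flat+C\cN .
$$
This proves \eqref{dS}.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
We apply Lemma \ref{reverse} to $\tilde V=e^{-2\eta_1}V$. The form \eqref{form} is at most $e^{2\eta_1}\int(f'^2+\tilde Vf^2)$, and $\int e^{-2w}f^2\le e^{2\eta_1}\int f^2$. By the min-max principle, each negative eigenvalue of $-\partial_x^2+\tilde V$ is larger than or equal to the eigenvalue of $L$ with the same rank. The sum in Lemma \ref{reverse} is thus at most $\Sigma$.

Moreover $\tilde V=v(1+O(\eta_1))$ and $\tilde V'=v'(1+O(\eta_1))$. For $\eta_1$ small, there is therefore an absolute constant $C_1$ such that
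$$
E+C_1\bar\phi\,(\Sigma+K_0^2M)\gtrsim\int\phi\,(v'^2+|v|^3).
$$
Our Lyapunov functional is
$$
\mathcal G=E+2C_1\bar\phi\,(\Sigma+K_0^2M).
$$
By the previous inequality and \eqref{rho3}, $C^{-1}\cN\le\mathcal G\le C\cN$.

Let $c_0,C_0$ be such that \eqref{dE} and \eqref{dS} hold, and take $\Lambda=(C_0+2)/c_0$. By \eqref{phi}, $\int\phi'D\ge\Lambda X+X_\flat/(2\eta)$. By \eqref{dM}, $2C_1\bar\phi K_0^2|\dot M|\le X+C\cN$ for large $\kappa$. Gathering these estimates, we obtain
$$
\dot{\mathcal G}+X+\Bigl(\frac{c_0}{2\eta}-2C_0C_1\bar\phi\Bigr)X_\flat\le C\,\mathcal G .
$$
Recall that $\eta^{-1}=e^{C_*(1+B_+)}$ and $\bar\phi=e^{\Lambda(B_++7)+1}$, where $\Lambda$ is absolute. We now fix the absolute constant $C_*$ so large that the coefficient of $X_\flat$ is nonnegative for all $B_+\ge0$. Since $X\gtrsim\int_l^{l+1}D$, Gronwall's lemma concludes the proof. \qed

\section{Proof of Theorem \ref{th1} and of Proposition \ref{blow}}\label{sect5}
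\subsection{Global bounds}
Let $q$ be a smooth solution on $[0,\tau]\subset[0,T]$, with $\|q_0\|_{H^{-1}}\le R$. Let $\kappa\ge\kappa_1(R)$, where $\kappa_1(R)$ is sufficiently large and independent of $\tau$. By Lemma \ref{lift}, $q_0=\cQ(w(0))$ with $\|w(0)\|_{H^1_\kappa}\le2R$. In particular $\mathfrak s(w(0))\le\eta_1/2$.

By \eqref{fixed} and the embedding $L^1\subset H^{-1}$, we have $\|v(0)\|_{H^{-1}}\lesssim R+R^2$. We also have
$$
\|v\|_3^3\le\|v\|_\infty\|v\|_2^2\lesssim\|v\|_{H^{-1}}\|v\|_{H^1}^2 .
$$
Together with \eqref{vIq}, this gives
$$
\cN(0)\le C(R)\|\cI_\kappa q_0\|_{H^1}^2\le C(R)\kappa^4 .
$$
As long as \eqref{small} holds, Proposition \ref{main} gives $\cN(t)\le C(R)\kappa^4$. Since $\|v\|_\infty^{5/2}\lesssim\|v'\|_2\|v\|_3^{3/2}\le\cN$, it follows that
\begin{equation}\label{improve}
\mathfrak s(w(t))\le C(R)\kappa^{-2/5}\le\eta_1/2 ,
\end{equation}
and that $\|w(t)\|_{H^1}$ is bounded. By continuity and Lemma \ref{lift}, $w$ exists and satisfies \eqref{small} on the whole of $[0,\tau]$. Using \eqref{vIq} once more, we get for every $\kappa\ge\kappa_1(R)$
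\begin{equation}\label{final}
\sup_{t\in[0,\tau]}\|\cI_\kappa q(t)\|_{H^1}^2+\sup_l\int_0^\tau\!\!\int_l^{l+1}D\le C(R)\|\cI_\kappa q_0\|_{H^1}^2 .
\end{equation}

Take $\kappa=\kappa_1$. Then $\|\cI_\kappa f\|_{H^1}$ is equivalent to $\|f\|_{H^{-1}}$, and $q^2\lesssim v^2+\kappa^{-4}D$. This gives \eqref{boundHs} for $s=-1$, and hence its second term for all $s$. For $|s|<1$, Plancherel's identity shows that
$$
\sum_{\kappa\in\{\kappa_1,2\kappa_1,\dots\}}\kappa^{2s-2}\|\cI_\kappa f\|_{H^1}^2
$$
is equivalent to $\|f\|_{H^s}^2$, with constants depending on $s$ and $\kappa_1$. Summing \eqref{final} then gives \eqref{boundHs} in this range. The case $s=1$ follows by letting $\kappa\to\infty$ in \eqref{final}.

Finally, by \eqref{vIq} and \eqref{improve}, $v(t)\to q(t)$ in $H^1$ as $\kappa\to\infty$. Passing to the limit in $\cN(t)\le C\cN(0)$ gives \eqref{boundH1}. All these bounds are independent of $\tau$, and point 2 is proved.

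\subsection{Existence}
By Lemma \ref{lwp} and \eqref{boundH1}, data in $H^\infty$ generate smooth solutions on $[0,T]$. Let $q_0\in H^s$ with $s>1/2$. On any compact interval of existence, the solution given by Lemma \ref{lwp} is a limit of smooth solutions in $C_tH^s$. It therefore satisfies \eqref{boundHs} with index $\min(s,1)>1/2$, so it extends to $[0,T]$. Uniqueness and continuity follow from Lemma \ref{lwp} in finitely many steps. This proves point 1.

Let now $-1\le s\le1/2$, and let $q_n$ be the smooth solution whose datum is the Fourier truncation of $q_0$ to $|\xi|\le n$. The $q_n$ satisfy \eqref{boundHs} uniformly. We claim that they are precompact in $L^2_{loc}([0,T]\times\R)$. For $\kappa\ge\kappa_1$, write
$$
q_n=\kappa^2(e^{4w_n}-1)+(w_n'^2-w_n'').
$$
For fixed $\kappa$, the first term is bounded in $L^\infty(0,T;H^1)$. By \eqref{final}, the squared norm of the second one in $L^2([0,T]\times[l,l+1])$ is at most
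$$
C(R)\kappa^{-4}\|\cI_\kappa q_0\|_{H^1}^2\le C(R)\int\frac{1+\xi^2}{(\kappa^2+\xi^2)^2}|\hat q_0(\xi)|^2\,d\xi ,
$$
which tends to $0$ as $\kappa\to\infty$. Hence mollification in $x$ approximates $q_n$ in $L^2_{loc}$, uniformly in $n$. By the equation, $\partial_tq_n$ is bounded in $L^1(0,T;H^{-3}_{loc})$, so each mollified sequence is precompact in $L^2_{loc}$. The claim follows.

Along a subsequence, $q_n\to q$ in $L^2_{loc}$ and weakly-$*$ in $L^\infty(0,T;H^s)$. We pass to the limit in the equation, tested against functions that need not vanish at $t=0$. We find that $q$ solves \eqref{KdV2}, is weakly continuous in $H^s$, takes the value $q_0$ at $t=0$, and satisfies \eqref{boundHs}. This proves point 3. \qed

\subsection{Blow-up}
For point 1 of Proposition \ref{blow} we use Kaplan's test function method \cite{Kap}. Let $d(x)=(\rho^2+x^2)^{1/2}$ and $\varphi=d^{-3}$, so that $3|\varphi'|\le9d^{-4}$. Let $I=\pm\int\varphi q$, with the sign of $a_2$. For a smooth solution,
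$$
\dot I=\pm\int\varphi'''q+\int(|a_2|\varphi\mp3\varphi')q^2\ge\frac12\int d^{-4}q^2-C .
$$
By the Cauchy--Schwarz inequality, $I^2\le\int d^{-2}\cdot\int d^{-4}q^2$. Hence $\dot I\ge I^2/C-C$, and $I$ blows up before time $T$ if $I(0)$ is large enough.

For point 2, fix $n>3k+2$. Choose a smooth positive function $U$ such that $yU'(y)<0$ for $y\ne0$, $U=2-y^2-\frac n9y^3$ near $0$, and $U=|y|^{-n}$ for $|y|\ge1$. The function $U'''+\frac13yU'+\frac n3U$ vanishes at $0$, and $0$ is the only zero of $UU'$ and is simple. Therefore
$$
\mathcal E(y)=\frac{U'''+\frac13yU'+\frac n3U}{UU'}
$$
is smooth. It equals $(n+1)(n+2)|y|^{n-2}$ for $|y|\ge1$.

With $\tau=1-t$, set $u=\tau^{-n/3}U(x\tau^{-1/3})$ for $|x|\le2$. This function equals $|x|^{-n}$ for $1\le|x|\le2$. Extend it to $|x|\ge2$ as a smooth, positive, even and time-independent function with $xu_x<0$, equal to a multiple of $x^{-2}$ for $|x|\ge3$. Define $\epsilon=(u_t+u_{3x})/(uu_x)$. This function is smooth away from $(t,x)=(1,0)$, and it is a nonzero constant for $|x|\ge3$. For $|x|\le2$ it equals $\tau^{(n-2)/3}\mathcal E(x\tau^{-1/3})$. It is thus homogeneous of degree $n-2>3k$ under $(\tau,x)\mapsto(\lambda^3\tau,\lambda x)$, and so it is of class $C^k$. Finally $u\in C([0,1[;H^\infty)$, $u>0$, and $\int_{-1}^1u\,dx\to\infty$ as $t\to1$. Hence $\|u(t)\|_{H^{-1}}\to\infty$. \qed

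\section{Appendix}
\subsection{Proof of Lemma \ref{flux}}
Set $p=-v$ and $z=|p'|^{2/3}$, so that $v''^2+8vv'^2+3v^4=p''^2-8pz^3+3p^4$. Define
$$
G=p'\Bigl(3p^2+\frac{21}{25}pz-\frac{51}{70}z^2\Bigr),\qquad S=3p^2+\frac75pz-\frac{17}{10}z^2 .
$$
Then $G$ is a $C^1$ function of $(p,p')$ that satisfies the required bound, and
$$
\partial_xG=Sp''+6pz^3+\frac{21}{25}z^4 .
$$
Completing the square in $p''$, we obtain
$$
p''^2-8pz^3+3p^4+\partial_xG=\Bigl(p''+\frac S2\Bigr)^2+\mathcal P,
$$
where
\begin{align*}
\mathcal P&=\frac34p^4-\frac{21}{10}p^3z+\frac{103}{50}p^2z^2-\frac{81}{100}pz^3+\frac{47}{400}z^4\\
&=\frac34\Bigl(p^2-\frac75pz+\frac{19}{50}z^2\Bigr)^2+\frac{z^2}{2500}\bigl(50p^2-30pz+23z^2\bigr).
\end{align*}
The last quadratic form is positive definite, so $\mathcal P$ vanishes only at $p=z=0$. By homogeneity, $\mathcal P\gtrsim p^4+z^4\gtrsim S^2$. The lemma follows. \qed

\subsection{Proof of Lemma \ref{reverse}}
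In this proof, $c>0$ denotes small absolute constants.

\noindent\emph{Step 1: a local inequality.} Let $I$ be an open interval of length $2\ell$ on which $-\partial_x^2+V\ge-\ell^{-2}$, with Dirichlet conditions. Let $\chi\ge0$ be Lipschitz and compactly supported in $I$, with $\chi+\ell|\chi'|\lesssim1$. We claim that
\begin{equation}\label{local}
\int\chi^6\bigl(\tfrac12V'^2+V^3\bigr)\ge c\int\chi^6(V'^2+|V|^3)-O(\ell^{-5}).
\end{equation}
By scaling we may take $\ell=1$. By Young's inequality it suffices to prove \eqref{local} for $V_1=V+1$. The equation $\psi''=V_1\psi$ has a positive solution on $I$. With $r=\psi'/\psi$ we have $V_1=r'+r^2$, and
$$
\tfrac12V_1'^2+V_1^3=\tfrac12r''^2+5r^2r'^2+r^6+\bigl(rr'^2+\tfrac35r^5\bigr)' .
$$
Set
$$
N_1=\int\chi^6(r''^2+r^2r'^2+r^6),\quad N_2=\int\chi^6|r'|^3,\quad N_3=\int\chi^5(|r|r'^2+|r|^5).
$$
The left-hand side of \eqref{local} for $V_1$ is at least $\frac12N_1-O(N_3)$. Integrating by parts, $N_2=-\int r(\chi^6r'|r'|)'\lesssim N_1+N_3$. Young's inequality gives $N_3\le\theta(N_1+N_2)+C_\theta$ for every $\theta>0$, with $C_\theta$ depending only on $\theta$. Taking $\theta$ small, we see that the left-hand side is at least $c(N_1+N_2)-O(1)$. Since $\int\chi^6(V_1'^2+|V_1|^3)\lesssim N_1+N_2$, \eqref{local} follows.

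Moreover, \eqref{local} also holds with the error $O(\ell^{-2}\int_IV^2)$ in place of $O(\ell^{-5})$. This is clear if $\int_IV^2\ge\ell^{-3}$. Otherwise we write, for any $\theta>0$,
$$
\int\chi^6|V|^3\le\|V\|_{L^2(I)}\|\chi^3V\|_2^{3/2}\|(\chi^3V)'\|_2^{1/2}\le\theta\int\chi^6V'^2+C_\theta\,\ell^{-2}\int_IV^2 .
$$

\noindent\emph{Step 2: a covering.} Let $\ell_*=1/(2K_0)$. Let $\ell(x)$ be the largest $\ell\le\ell_*$ such that $-\partial_x^2+V\ge-\ell^{-2}$ on $]x-\ell,x+\ell[$, with Dirichlet conditions. By domain monotonicity, $\ell(\cdot)$ is $1$-Lipschitz. It is bounded from below because $V$ is bounded. If $\ell(x)<\ell_*$, the lowest Dirichlet eigenvalue on $]x-\ell(x),x+\ell(x)[$ equals $-\ell(x)^{-2}$.

Starting from $x_0=0$, define $x_{n+1}=x_n+\ell(x_n)/4$ for $n\ge0$ and $x_{n-1}=x_n-\ell(x_n)/4$ for $n\le0$. Put $\ell_n=\ell(x_n)$ and $I_n=\,]x_n-\ell_n,x_n+\ell_n[$. The two gaps adjacent to $x_n$ have lengths between $\ell_n/5$ and $\ell_n/3$. Let $t_n$ be the piecewise affine function with $t_n(x_m)=\delta_{nm}$, and set $\chi_n=t_n(\sum_mt_m^6)^{-1/6}$. Then $\sum_n\chi_n^6=1$.

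Since $|\phi'|\le K_0\phi$, Step 1 applies on $I_n$ with $\chi=\chi_n(\phi/\phi(x_n))^{1/6}$. We multiply by $\phi(x_n)$ and sum over $n$. For the indices with $\ell_n=\ell_*$ we use the second form of the error. These intervals have bounded overlap, so their total error is $O(\|\phi\|_\infty K_0^2\|V\|_2^2)$. The other indices give the error $O(\|\phi\|_\infty\sum_{\ell_n<\ell_*}\ell_n^{-5})$.

To bound this sum, let $\ell\in\{\ell_*,\ell_*/2,\dots\}$ and consider the indices with $\ell/2\le\ell_n<\ell$. The corresponding points $x_n$ are $\ell/10$-separated. Keeping one index out of twenty, we get disjoint intervals $I_n$. Each of them supports a function with Rayleigh quotient below $-\ell^{-2}$. By the min-max principle, the number of these indices is $\lesssim\#\{j:|\mu_j|\ge\ell^{-2}\}$. Hence
$$
\sum_{\ell_n<\ell_*}\ell_n^{-5}\lesssim\sum_{|\mu_j|\ge4K_0^2}|\mu_j|^{5/2}\lesssim\sum_j\bigl((|\mu_j|-K_0^2)^+\bigr)^{5/2},
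$$
and the lemma is proved. \qed

\end{document}
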